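\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\trace}{trace}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[On the Killing form of geodesic orbit spaces]
{On the Killing form of geodesic orbit Riemannian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

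\begin{abstract}
We give a short geometric proof of Nikonorov's theorem on the radical and the nilradical of a
geodesic orbit space $G/H$. The theorem asserts, in particular, that the nilradical of
$\operatorname{Lie}(G)$ is the kernel of the Killing form $B$. The proof rests on one identity.
If $Y$ commutes with the isotropy algebra and $V$ is the $G$-invariant vector field with the same
value at the base point, then $B(Y,Y)=-\|\nabla(Y-V)\|^2$ at that point. It uses neither a
reductive decomposition nor the algebraic criterion for the geodesic orbit property.

\vspace{2mm}\noindent 2020 Mathematics Subject Classification: 53C30, 53C22, 17B05.

\vspace{2mm}\noindent Key words and phrases: geodesic orbit spaces, Killing vector fields,
invariant vector fields, Killing form, radical, nilradical.
\end{abstract}

\maketitle

\section{Introduction, notation and standard facts}

Throughout, $G$ is a connected Lie group acting effectively, transitively and isometrically on a
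Riemannian manifold $(M,\rho)$, and $H$ is the stabilizer of a point $o\in M$. We do not need $H$
to be compact.

\begin{definition}\label{def}
We call $(M=G/H,\rho)$ a \emph{geodesic orbit space}, or a \emph{GO-space}, if each of its
geodesics has the form $\gamma(t)=a_t(x)$, where $x\in M$ and $(a_t)$ is a one-parameter subgroup
of $G$.
\end{definition}

We regard $\fg=\operatorname{Lie}(G)$ as a Lie algebra of Killing fields on $M$. Then
$\fh=\operatorname{Lie}(H)$ consists of the fields in $\fg$ that vanish at $o$, and evaluation at
$o$ identifies $\fg/\fh$ with $T_oM$. Put
\[
(X,Y)=\rho\bigl(X(o),Y(o)\bigr),\qquad X,Y\in\fg .
\]
This form is positive semidefinite with kernel $\fh$. On any reductive complement to $\fh$ it is
the usual inner product defining $\rho$. We write $\fr$ for the radical of $\fg$, $\fn$ for its
nilradical (the largest nilpotent ideal), and $B(X,Y)=\trace(\ad X\ad Y)$ for its Killing form.
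The kernel $\Ker B=\{X\in\fg \mid B(X,\fg)=0\}$ is an ideal.

We use two textbook facts, neither of which involves the geodesic orbit property. First, in every
finite-dimensional real Lie algebra,
\begin{equation}\label{chain}
[\fg,\fr]\subset\fn\subset\Ker B\subset\fr ,
\end{equation}
see \cite[Chapters II and III]{Jac} and \cite[Chapter I, \S\S4--5]{Bourb}. Second, a vector field
$W$ is Killing if and only if the operator $\nabla W\colon v\mapsto\nabla_vW$ is skew-symmetric at
every point, and a Killing field on a connected manifold with $W(o)=0$ and $(\nabla W)_o=0$
vanishes identically, see \cite[Section 8.1]{Pet}. Note also that, since $\nabla$ is torsion free,
\begin{equation}\label{bracket}
W(o)=0\quad\Longrightarrow\quad [W,X](o)=-\nabla_{X(o)}W\quad\text{for every vector field }X.
\end{equation}

\medskip

The systematic study of GO-spaces began with O.~Kowalski and L.~Vanhecke \cite{KV}, whose
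algebraic criterion is the usual starting point in the subject. C.~Gordon \cite{Gor} obtained
structural results on their isometry groups; see \cite{BN} for a general account and \cite{AYZZ}
for recent sub-Riemannian developments. Yu.G.~Nikonorov \cite[Theorem 1]{Nik} proved that in a
GO-space the middle inclusion in \eqref{chain} is an equality, that $\fn$ is the sum of
$[\fg,\fr]$ and a central subalgebra, and that $B$ is negative definite on invariant complements
to $\fn$ in $\fr$. Our purpose is to prove this theorem, in full, by a simpler argument.

The proof in \cite{Nik} works in the $B$-orthogonal complement $\fm$ to $\fh$, and uses the
criterion of \cite{KV} to show that the centralizer of $\fh$ acts skew-symmetrically on $\fm$.
C.~Gordon and Yu.G.~Nikonorov take the same route in \cite[Lemmas 2.2 and 3.2]{GN}. One consequence
is that $G$-invariant vector fields are Killing, see \cite[Corollary 4]{Nik} and
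\cite[Proposition 2.1]{GN}. For compact normal homogeneous spaces this had been shown by
S.~Reggiani \cite{Reg}.

We reverse this order. That invariant fields are Killing can be read off from
Definition~\ref{def}. It is the linear case of the known principle that $G$-invariant functions on
$TM$ are first integrals of the geodesic flow of a GO-space (for the Hamiltonian point of view see
\cite{Jov,Toth}). Subtracting an invariant field from an element of the centralizer of $\fh$ then
gives an exact formula for $B$, which settles its sign and its zeros at once. The idea of reducing
the theorem to the centralizer of $\fh$ is Nikonorov's, and we keep it.

Section~2 establishes the formula, and Section~3 deduces the theorem and gives two examples. In
the Conclusion we compare the two proofs. References to \cite{Nik} and \cite{GN} follow the
numbering of the arXiv versions.

\section{On invariant vector fields}

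From now on $(M=G/H,\rho)$ is a GO-space. We may and do assume that $H$ is connected. Indeed,
replacing $H$ by its identity component replaces $M$ by a $G$-equivariant Riemannian covering.
This changes none of $\fg$, $\fh$, $(\cdot,\cdot)$, and the covering is a GO-space because orbits
of one-parameter subgroups lift to orbits of the same subgroups.

\begin{lemma}\label{inv}
Every $G$-invariant vector field $V$ on $M$ is a Killing field.
\end{lemma}

\begin{proof}
Let $v\in T_xM$, and let $\gamma(t)=a_t(x)$ be the geodesic with $\gamma'(0)=v$. The isometry
$a_t$ carries $v$ to $\gamma'(t)$ and $V(x)$ to $V(\gamma(t))$, so $\rho(V,\gamma')$ is constant
along $\gamma$. Differentiating at $t=0$ gives $\rho(\nabla_vV,v)=0$.
\end{proof}

\begin{prop}\label{key}
If $Y\in\fg$ and $[\fh,Y]=0$, then $B(Y,Y)\le0$, with equality if and only if $Y$ is central
in $\fg$.
\end{prop}

\begin{proof}
The connected group $H$ preserves $Y$, so it fixes the vector $Y(o)$. Hence this vector extends to
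a $G$-invariant field $V$, given by $V(a(o))=da(Y(o))$ for $a\in G$. Being invariant, $V$ commutes
with $\fg$. By Lemma~\ref{inv}, the difference $W=Y-V$ is a Killing field, and
\[
W(o)=0,\qquad [Y,X]=[W,X]\quad\text{for all }X\in\fg .
\]
The operator $\ad Y$ is zero on $\fh$, and by \eqref{bracket} it induces the skew-symmetric
operator $-(\nabla W)_o$ on $\fg/\fh=T_oM$. Therefore
\begin{equation}\label{formula}
B(Y,Y)=\trace\bigl((\nabla W)_o^{\,2}\bigr)=-\|(\nabla W)_o\|^2,
\end{equation}
where $\|\cdot\|$ is the Hilbert--Schmidt norm. If $B(Y,Y)=0$, then both $W$ and $\nabla W$ vanish
at $o$. Thus $W=0$, and $Y=V$ commutes with $\fg$. The converse is obvious.
\end{proof}

\section{On the radical and the nilradical}

\begin{theorem}[{\cite[Theorem 1]{Nik}}]\label{main}
For every geodesic orbit space $(G/H,\rho)$ the following hold.

{\rm 1)} If $\fp$ is an $\ad(\fh)$-invariant complement to $[\fg,\fr]$ in $\fr$ and $Y\in\fp$,
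then $B(Y,Y)\le0$, with equality if and only if $Y$ is central in $\fg$.

{\rm 2)} If $\fq$ is an $\ad(\fh)$-invariant complement to $\fn$ in $\fr$, then $B$ is negative
definite on $\fq$.

{\rm 3)} We have $\fn=\Ker B$. The form $(\cdot,\cdot)$ is positive definite on $\fn$, and there
is a $(\cdot,\cdot)$-orthogonal decomposition $\fn=[\fg,\fr]\oplus\fl$ with $\fl$ central
in $\fg$.
\end{theorem}

\begin{proof}
Let $\fu\subset\fr$ be an $\ad(\fh)$-invariant subspace with $\fu\cap[\fg,\fr]=0$. Then
$[\fh,\fu]\subset\fu\cap[\fg,\fr]=0$, so Proposition~\ref{key} applies to every $Y\in\fu$. The
three assertions correspond to three choices of $\fu$.

Taking $\fu=\fp$ gives 1). Taking $\fu=\fq$ gives 2), because $\fn$ contains both $[\fg,\fr]$ and
the center of $\fg$.

For 3), let $Z\in\fh$. By \eqref{bracket}, $\ad Z$ induces $-(\nabla Z)_o$ on $T_oM$, so $\ad Z$
is skew-symmetric for $(\cdot,\cdot)$. If also $Z\in\fn$, then $(\nabla Z)_o$ is nilpotent as well
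as skew-symmetric, hence zero, and so $Z=0$. Thus $(\cdot,\cdot)$ is positive definite on $\fn$,
and in particular on $[\fg,\fr]$. Orthogonal projection onto $[\fg,\fr]$ now gives
\[
\Ker B=[\fg,\fr]\oplus\fl,\qquad\text{where}\quad
\fl=\{Y\in\Ker B\mid (Y,[\fg,\fr])=0\}.
\]
The subspace $\fl$ is $\ad(\fh)$-invariant, since $\Ker B$ and $[\fg,\fr]$ are ideals and $\fh$
acts skew-symmetrically. It lies in $\fr$ by \eqref{chain}, so we may take $\fu=\fl$. As $B$
vanishes on $\fl$, we conclude that $\fl$ is central. Hence $\Ker B\subset\fn$, and the opposite
inclusion is part of \eqref{chain}.
\end{proof}

The first example, taken from \cite[Section 4]{Nik}, illustrates the splitting $Y=V+W$. The second
is standard and shows that homogeneity alone does not suffice for the theorem.

\begin{example}
Let $G=\mathbb{C}^n\rtimes(SU(n)\times\mathbb{R})$, $n\ge2$, act on the Euclidean space
$\mathbb{C}^n\times\mathbb{R}$ by $(z,s)\mapsto(e^{it}Az+b,\,s+t)$. This is a GO-space with
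$H=SU(n)$. The screw motion $Y(z,s)=(iz,1)$ spans an invariant complement to $\fn=\mathbb{C}^n$ in
$\fr$. Here $V=(0,1)$ is its translational part, $W=(iz,0)$ is its rotational part, and
\eqref{formula} gives $B(Y,Y)=-2n$. Neither $V$ nor $W$ belongs to $\fg$.
\end{example}

\begin{example}
Let $\fg=\mathbb{R}^2\rtimes\mathbb{R}Y$, where $\ad Y$ has the eigenvalues $1\pm i$ on
$\mathbb{R}^2$, and give the corresponding Lie group any left-invariant metric. Then
$B(Y,Y)=(1+i)^2+(1-i)^2=0$, so $\Ker B=\fg$, whereas $\fn=\mathbb{R}^2$.
\end{example}

\section{Conclusion}

The statement of Proposition~\ref{key} is contained in \cite[Corollary 2]{Nik}. There it is
reached by the following steps:
\begin{itemize}
\item $B$ is negative definite on $\fh$, so that $\fm=\fh^{\perp_B}$ is a reductive complement;
\item the centralizer of $\fh$ preserves $\fm$;
\item by the criterion of \cite{KV}, it acts on $\fm$ by skew-symmetric operators;
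\item the inner product extends from $\fm$ to $\fg$ in such a way that the centralizer is
compactly embedded.
\end{itemize}
Lemma~\ref{inv} and the identity \eqref{formula} replace all four steps, including the criterion
itself.

The deduction of the theorem is also shorter. In \cite{Nik}, the equality $\fn=\Ker B$ comes from
assertion 2), and the centrality of $\fl$ comes from a separate description of the elements of
$\fn$ that commute with $\fh$. Above, both follow from a single application of
Proposition~\ref{key}, because $\fl$ is taken inside $\Ker B$ rather than inside $\fn$. Finally,
no invariant inner product on $\fg$ is ever chosen, which is why the compactness of $H$ plays no
role.

\end{document}
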